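# Guaranteed *p*-Value Calculation for Generalized Fisher's Combination Tests Under Arbitrary Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher-type combination tests are routinely applied to correlated inputs at very small significance levels, but their analytic *p*-values rest on moment matching and carry no guarantee. This paper gives an analytic *p*-value $\hat p$ for the generalized Fisher family (GFisher) that is never smaller than the exact *p*-value $p$, whatever the Gaussian correlation matrix, dimension or level. It comes from a decoupling inequality that uses the whole spectrum of the correlation matrix and is exact for nested correlations. For Fisher's test with two-sided inputs and arbitrary weights, $p\le\hat p\le Cp^{2/3}$ with an absolute constant $C$. The proof extends Nesterov's $\pi/2$ theorem from maxima to moment generating functions. For a broad class of transformations, one convex program determines the Cramér rate within the factor $2/\pi$, which is optimal unless P = NP. For Fisher's transformation the factor is at least $0.76$. Finally, for one-sided inputs with nonnegative correlations, $p$ can be computed to any relative error in time polynomial in $\log(1/p)$.

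## 1 Introduction

A combination test turns *p*-values $P_1,\dots,P_n$ into one test of a global null hypothesis. The classical example is Fisher's statistic $-2\sum_i\log P_i$, which is $\chi^2_{2n}$ under independence. In genetics and meta-analysis the inputs are usually correlated. The standard description is the Gaussian mean model (GMM), in which the $P_i$ are computed from
$$H_0:\quad (Z_1,\dots,Z_n)'\sim N(0,\Sigma),$$
with a known correlation matrix $\Sigma=(\sigma_{ij})$. The null distribution then has no closed form, yet it is needed at levels such as $2.5\times10^{-6}$.

Brown (1975) fitted a gamma distribution to two moments. Zhang and Wu (2020) found that this can inflate the type I error 200-fold. They introduced the GFisher family, together with moment-ratio and quadratic approximations that do much better in simulations. None of these approximations has a known error bound, and several were still liberal in those simulations. Direct Monte Carlo is reliable but costs order $1/p$ samples.

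Existing rigorous bounds lose too much. Rules valid under all dependence structures (Vovk and Wang, 2020) ignore $\Sigma$. Higher-order concentration inequalities (Adamczak and Wolff, 2015) have unspecified constants and require smoothness that two-sided Fisher summands lack. The improved Hölder inequality of Chen, Dafnis and Paouris (2015) replaces $\Sigma$ by a diagonal majorant. At equal correlations $n^{-1/2}$, it treats the two-sided Fisher statistic as having variance of order $n^{3/2}$ instead of $n$.

This paper asks what an efficient calculation can guarantee for *every* $\Sigma$. There are three results.

1. **Validity.** A one-dimensional recursion, driven by the eigenvalues and leverage scores of $\Sigma$, gives a valid *p*-value for every GFisher statistic (Theorems 1 and 2).
2. **Accuracy.** For two-sided Fisher-type statistics, the exponent of this *p*-value is within an explicit constant factor of the truth, uniformly in $n$, $\Sigma$, the weights and the level (Theorems 3 and 4).
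3. **Arbitrary precision.** For one-sided inputs with nonnegative correlations, the exact *p*-value has a fully polynomial randomized approximation scheme (Theorem 5).

The first result iterates Ball's (1989) form of the Brascamp–Lieb inequality. The recursion has the shape of Parisi's (see Panchenko, 2013). The second result extends Nesterov's (1998) theorem. Its closest predecessor is Li and Risteski (2016), who approximate Ising log-partition functions within constant or logarithmic factors. Their guarantee is relative to a quantity of order at least $n$, so it cannot resolve a tail exponent much smaller than $n$. The third result reduces the problem to known algorithms for log-concave densities.

Section 2 fixes notation and Section 3 constructs $\hat p$. Sections 4 and 5 treat accuracy for two-sided and one-sided inputs. Two longer proofs are in the supplementary material.

## 2 The GFisher and its tail exponent

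Let $r$ be the rank of $\Sigma$. Write $Z_i=\langle v_i,X\rangle$, where $X\sim N(0,I_r)$ and the unit vectors $v_i$ span $\mathbb R^r$. Throughout, $\xi$ is standard normal, $\bar\Phi=1-\Phi$, and $F_d$ is the $\chi^2_d$ distribution function. We consider
$$T=\sum_{i=1}^n w_i\,g_i(Z_i),\qquad w_i>0 .$$
The GFisher has $g_i(z)=F_{d_i}^{-1}(\Phi(z))$ for one-sided inputs and $g_i(z)=F_{d_i}^{-1}(F_1(z^2))$ for two-sided inputs. The choice $d_i=2$ gives Fisher's and Good's statistics. Two-sided $d_i=1$ gives the quadratic statistic SKAT. Define
$$p(t)=\mathbb P(T\ge t),\qquad K(\theta)=\log \mathrm E e^{\theta T},\qquad I(t)=\sup_{\theta\ge0}\{\theta t-K(\theta)\}.$$
The Cramér rate $I$ is the exponent in the saddlepoint approximation to $p$.

Let $\mathcal G$ be the class of nonconstant, even, convex functions $g$ for which $x\mapsto g(\sqrt x)$ is concave. It contains $|z|$ and $z^2$. For $g\in\mathcal G$, the function $\bar g(s)=\mathrm E g(\sqrt s\,\xi)$ is concave, strictly increasing and unbounded.

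For the two-sided Fisher transformation, $g'(z)=2\lambda(z)$ on $z>0$, where $\lambda=\Phi'/\bar\Phi$. The function $\lambda$ is convex with $0<\lambda'<1$ (Sampford, 1953). Also $\lambda(z)>z$, $\lambda(0)=\sqrt{2/\pi}$ and $\lambda'(0)=2/\pi$. Hence, for two-sided $d\in\{1,2\}$,
$$g(z)-\tfrac2\pi z^2\text{ is convex},\qquad 0\le g'(z)-2z\le2\ \ (z>0),\qquad \bar g'(1)\le\sqrt d. \tag{1}$$
The last bound is Cauchy–Schwarz applied to $\bar g'(1)=\frac12\mathrm{Cov}(g(\xi),\xi^2)$.

By van Zwet (1964), $F_d^{-1}\circ F_{d'}$ is convex when $d<d'$. It follows that the two-sided transformations with $1\le d\le2$ belong to $\mathcal G$. Letting $d'\to\infty$ shows that all one-sided transformations are convex.

## 3 Distribution bounding methods

### 3.1 Nested comparison

Fix positive numbers $c=(c_1,\dots,c_n)$. Let $\beta_1\ge\dots\ge\beta_r>0$ be the nonzero eigenvalues of the matrix $(\sqrt{c_ic_j}\,\sigma_{ij})$, and put $\beta_{r+1}=0$. Let $u_1,\dots,u_r$ be corresponding orthonormal eigenvectors, and let $u_{ij}$ be the $i$th entry of $u_j$. Define leverage scores and step variances by
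$$\ell_{ik}=\sum_{j\le k}u_{ij}^2,\qquad \eta_{ik}^2=(\beta_k-\beta_{k+1})\,\ell_{ik}/c_i .$$
Given a function $f_i$, set $f_{ir}=f_i$ and, for $k=r,\dots,1$,
$$f_{i,k-1}(x)=\ell_{ik}\log \mathrm E\exp\{f_{ik}(x+\eta_{ik}\xi)/\ell_{ik}\}. \tag{2}$$
When $\ell_{ik}=0$, set $f_{i,k-1}=f_{ik}$. The value $+\infty$ is allowed.

**Theorem 1.** *For every $\Sigma$ and $c$, and all measurable $f_i$ that are bounded below,*
$$\log \mathrm E\exp\sum_{i}f_i(Z_i)\le\sum_i f_{i0}(0).$$

*Proof.* We use Ball's inequality in Gaussian form. If unit vectors $e_i\in\mathbb R^k$ and numbers $\ell_i>0$ satisfy $\sum_i\ell_ie_ie_i'=I_k$, then for $\zeta\sim N(0,I_k)$ and $h_i\ge0$,
$$\mathrm E\prod_ih_i(\langle e_i,\zeta\rangle)^{\ell_i}\le\prod_i\{\mathrm Eh_i(\xi)\}^{\ell_i}.$$

Let $a_{ik}=(u_{i1},\dots,u_{ik})'$. Take independent $\zeta_k\sim N(0,I_k)$ and put
$$Y_{ik}=\sqrt{(\beta_k-\beta_{k+1})/c_i}\;\langle a_{ik},\zeta_k\rangle.$$
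Summation by parts shows that $(\sum_kY_{ik})_i$ has covariance $\Sigma$. Moreover, $\mathrm{Var}\,Y_{ik}=\eta_{ik}^2$, $|a_{ik}|^2=\ell_{ik}$ and $\sum_ia_{ik}a_{ik}'=I_k$. So Ball's inequality gives, for all $x_1,\dots,x_n$,
$$\mathrm E\exp\sum_if_{ik}(x_i+Y_{ik})\le\exp\sum_if_{i,k-1}(x_i). \tag{3}$$
Integrate out $\zeta_r,\dots,\zeta_1$ in this order. ∎

Write $\hat K_c(\theta)$ for the bound when $f_i=\theta w_ig_i$. It is unchanged when $c$ is rescaled. It costs one eigendecomposition and at most $n^2$ one-dimensional smoothing steps.

Call $\Sigma$ *nested* if it has the following form. There is a chain of successively finer partitions of $\{1,\dots,n\}$, the $l$th having blocks of a common size $n_l$. Every block at level $l$ receives its own independent $N(0,\omega_l)$ variable, and $Z_i$ is the sum of the variables of the blocks containing $i$. Independence and nonnegative equicorrelation are examples.

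**Corollary 1.** *Let all $w_i$ be equal, all $g_i$ be equal, and $c_i=1$. If $\Sigma$ is nested, then $\hat K_c=K$. Moreover, a nested matrix maximizes $K(\theta)$, for every $\theta\ge0$, among all correlation matrices with the same eigenvalues whose spectral projections have constant diagonal.*

*Proof.* A nested matrix equals $\sum_l\omega_ln_l\Pi_l$, where $\Pi_l$ averages over the blocks of level $l$. The nontrivial steps of (2) are therefore $k=n/n_l$, with $\ell_{ik}=1/n_l$ and $\eta_{ik}^2=\omega_l$. At such a step the $x_i$ are constant on blocks and different blocks are independent, so (3) is an equality. For the second claim, $\ell_{ik}=k/n$ whenever $\beta_k>\beta_{k+1}$, so $\hat K_c$ depends only on the eigenvalues. ∎

The comparison class includes all circulant matrices with those eigenvalues. Note also that consecutive steps of (2) with the same leverage merge into one. Hence $\hat K_c$ is additive over independent groups of inputs, and it remains exact for block-diagonal matrices with nested blocks.

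### 3.2 Likelihood-root *p*-value

Put $\hat I_c(t)=\sup_{\theta\ge0}\{\theta t-\hat K_c(\theta)\}$, so that $\hat I_c\le I$. Define
$$\hat p(t)=\begin{cases}\bar\Phi\big(\sqrt{2\hat I_c(t)}\big)&\text{if all $g_i$ are convex and }\hat I_c(t)>0,\\[2pt] e^{-\hat I_c(t)}&\text{otherwise.}\end{cases}$$

**Theorem 2.** *For every GFisher statistic, and whenever all $g_i\in\mathcal G$, we have $p(t)\le\hat p(t)$ for all $\Sigma$, $t$ and $c$. Consequently $\mathbb P(\hat p(T)\le\alpha)\le\alpha$ for every $\alpha$, even if $c$ depends on $t$.*

*Proof.* The second case is Chernoff's bound. In the first case, $t>\mathrm ET$ and $T$ is an unbounded convex function of $X$. By Ehrhard's (1983) inequality, $x\mapsto\Phi^{-1}(\mathbb P(T\le x))$ is concave. It is finite, hence continuous, near $t$. Call its value there $z$, so that $p(t)=\bar\Phi(z)$.

A supporting line at $t$ has slope $b>0$ and gives $\mathbb P(T\le x)\le\Phi(z+b(x-t))$ for all $x$. Thus $T$ is stochastically larger than $t+(\xi-z)/b$. Comparing means gives $z>0$. Comparing moment generating functions gives
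$$\theta t-K(\theta)\le\theta z/b-\theta^2/(2b^2)\le z^2/2 .$$
Hence $z\ge\sqrt{2I(t)}\ge\sqrt{2\hat I_c(t)}$. ∎

Paouris and Valettas (2018) use this linearization for lower tails. Bounds of the same form are known for binomial laws (Zubkov and Serov, 2013). For Fisher's test at $p=10^{-6}$, the formula gives $1.6\times10^{-6}$ with ten independent inputs and $3.2\times10^{-6}$ with identical inputs.

### 3.3 Gaussian variational choice of $c$

Suppose that all $g_i\in\mathcal G$ and $t>\mathrm ET$. Let $D(S)=\frac12(\operatorname{tr}S-r-\log\det S)$, the relative entropy of $N(0,S)$ with respect to $N(0,I_r)$. Consider
$$G(t)=\min\Big\{D(S):\ S\succ0,\ \ \sum_iw_i\,\bar g_i(v_i'Sv_i)\ge t\Big\}. \tag{4}$$
This is a convex program with one constraint. It can be solved in polynomial time given the univariate functions $\bar g_i$.

The sublevel sets of $D$ are compact and the constraint is strictly feasible. So there is a minimizer $S$, at which the constraint is active, with a Lagrange multiplier $\vartheta>0$. Put
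$$s_i=v_i'Sv_i,\qquad\gamma_i=\bar g_i'(s_i),\qquad c_i=2\vartheta w_i\gamma_i. \tag{5}$$
The stationarity condition is
$$I_r-S^{-1}=\sum_ic_iv_iv_i'=:B. \tag{6}$$
The $\beta_j$ are the eigenvalues of $B$. Hence $0<\beta_j<1$ and $s_i\ge1$. Unless stated otherwise, $\hat p$ uses the choice (5).

## 4 Guaranteed accuracy under GMM

### 4.1 Accuracy of the exponent

The program (4) considers only Gaussian ways of making $T$ large. The next theorem shows that no other way is much cheaper.

**Theorem 3.** *Let $g_i\in\mathcal G$, and let $q_i\ge0$ be such that $g_i(z)-q_iz^2$ is convex. Define $\kappa$ by*
$$\frac1\kappa=\frac\pi2-\Big(\frac\pi2-1\Big)\min_i\frac{q_i}{\bar g_i'(1)} .$$
*Then for every $n$, $\Sigma$, $w$ and $t>\mathrm ET$,*
$$\kappa\,G(t)\le\hat I_c(t)\le I(t)\le G(t).$$
*Always $\kappa\ge2/\pi$. One may take $\kappa=1$ for SKAT, and $\kappa\ge0.76$ for two-sided GFisher statistics with $d_i\in\{1,2\}$.*

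*Proof.* Changing measure to $N(0,S)$ and using Jensen's inequality gives $K(\theta)\ge\theta t-D(S)$. So $I\le G$. The middle inequality is Theorem 1. The value $0.76$ follows from (1), which allows $q_i/\bar g_i'(1)\ge\sqrt2/\pi$.

It remains to show that, for $\theta=\kappa\vartheta$,
$$\hat K_c(\theta)\le\theta t-\kappa D(S).$$
In Steps 1–3 we fix $i$ and drop it from $g,q,\gamma,w$. Put
$$J(m,s)=\mathrm Eg(m+\sqrt s\,\xi),\qquad H=\bar g(s_i)-\gamma s_i.$$
Concavity gives $\bar g(s)\le H+\gamma s$ for all $s\ge0$, and $\gamma\le\bar g'(1)$.

*Step 1: a shift costs little more than a variance.* Let $\xi'$ be an independent copy of $\xi$. Then $\mathrm E[\sqrt{\pi/2}\,\xi'\mid\operatorname{sgn}\xi']=\operatorname{sgn}\xi'$. Apply Jensen's inequality to the even convex function $g(z)-qz^2$. For all $m$ and $s\ge0$ this gives
$$J(m,s)\le\bar g\big(s+\tfrac\pi2m^2\big)-\big(\tfrac\pi2-1\big)qm^2\le H+\gamma\,(s+m^2/\kappa). \tag{7}$$

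*Step 2: a supersolution.* Let $\tau_k=1-\beta_{k+1}$, so that $0<\tau_0\le\dots\le\tau_r=1$. Define
$$\nu(\tau)=\frac1{c_i}\sum_ju_{ij}^2\,\mathbf 1\{\tau>1-\beta_j\},\qquad V(\tau)=\int_\tau^1\frac{\nu(u)}{u^2}\,du,$$
$$\Psi(\tau,x)=\tau J\big(x/\tau,V(\tau)\big)+\int_\tau^1\{H+\gamma V(u)\}\,du .$$
On $(\tau_{k-1},\tau_k)$ we have $\nu=\ell_{ik}/c_i$. Since $\ell_{ir}>0$, we have $V(\tau)>0$ for $\tau<1$, so $\Psi$ is smooth on these intervals. It is continuous up to $\Psi(1,\cdot)=g$.

Evaluate $J$ and its derivatives at $(m,V)=(x/\tau,V(\tau))$. The heat equation $J_s=\frac12J_{mm}$ gives
$$\Psi_\tau+\frac\nu2\Psi_{xx}+\frac\kappa{4\gamma}\Psi_x^2=J-mJ_m+\frac\kappa{4\gamma}J_m^2-H-\gamma V. \tag{8}$$
Let $m^*=\kappa J_m/(2\gamma)$. Convexity of $J$ in $m$, together with (7), gives
$$J+(m^*-m)J_m\le J(m^*,V)\le H+\gamma V+\gamma m^{*2}/\kappa .$$
Since $m^*J_m-\gamma m^{*2}/\kappa=\kappa J_m^2/(4\gamma)$, the right side of (8) is at most zero.

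*Step 3: comparison with the recursion.* Put $b=\theta w$. By (5), $b/(2c_i)=\kappa/(4\gamma)$. Suppose $\ell_{ik}>0$, and let $W$ be a Brownian motion. By Itô's formula and (8),
$$\exp\big\{(b/\ell_{ik})\,\Psi\big(\tau,\,x+\sqrt{\ell_{ik}/c_i}\;W_{\tau-\tau_{k-1}}\big)\big\}$$
is a positive local supermartingale on $[\tau_{k-1},\tau_k)$. Fatou's lemma then yields
$$\ell_{ik}\log\mathrm E\exp\{b\Psi(\tau_k,x+\eta_{ik}\xi)/\ell_{ik}\}\le b\Psi(\tau_{k-1},x).$$

Let $k_0$ be the last index with $\ell_{ik_0}=0$, where $\ell_{i0}=0$. Backward induction gives
$$f_{i0}(0)=f_{ik_0}(0)\le b\Psi(\tau_{k_0},0).$$
The function $V$ is constant on $[0,\tau_{k_0}]$, and $J(0,V)\le H+\gamma V$. Therefore
$$f_{i0}(0)\le bH+b\gamma\int_0^1V(u)\,du=bH+\frac\kappa2\sum_ju_{ij}^2\log\frac1{1-\beta_j},$$
where we used $\int_0^1V=\int_0^1\nu(u)u^{-1}du$.

*Step 4: summation.* We have $\sum_iu_{ij}^2=1$ and $\prod_j(1-\beta_j)^{-1}=\det S$. By (5) and (6),
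$$\theta\sum_iw_i\gamma_is_i=\frac\kappa2\operatorname{tr}(BS)=\frac\kappa2(\operatorname{tr}S-r).$$
Since $\sum_iw_i\bar g_i(s_i)=t$, summing the bound of Step 3 over $i$ gives
$$\hat K_c(\theta)\le\theta t-\frac\kappa2(\operatorname{tr}S-r)+\frac\kappa2\log\det S=\theta t-\kappa D(S).\qquad∎$$

Both $\hat I_c$ and $G$ are computable, so each analysis comes with its own bracket for the exact rate. Over the class $\mathcal G$, the worst-case factor is the best possible.

**Proposition 1.** *Let $g_i(z)=|z|$. For every $\varepsilon>0$, it is NP-hard to approximate $I(t)$ within the factor $2/\pi+\varepsilon$.*

*Proof.* Let $\omega=\max_{|x|\le1}\sum_iw_i|\langle v_i,x\rangle|$. This is the norm of an arbitrary linear map from $\ell_2$ to $\ell_1$. Approximating it within any constant factor greater than $\sqrt{2/\pi}$ is NP-hard (Briët, Regev and Saket, 2017).

Here $T$ is the maximum of $2^n$ centered normal variables whose largest variance is $\omega^2$. So $0\le K(\theta)-\theta^2\omega^2/2\le n\log2$. For $t=n\sum_iw_i\ge n\omega$, this gives $I(t)=(1+O(1/n))\,t^2/(2\omega^2)$. An approximation of $I(t)$ thus yields one of $\omega^2$. ∎

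### 4.2 Accuracy of the *p*-value

A bound on $I$ does not by itself bound $p$ from below, because $-\log p$ need not be convex. For the main GFisher statistics we can compare $\hat p$ with the exact tail.

**Theorem 4.** *There is an absolute constant $C$ with the following property. For two-sided inputs with $d_i\in\{1,2\}$, and for every $n$, $\Sigma$, $w$ and $t>\mathrm ET$,*
$$p(t)\le\hat p(t)\le C\,p(t)^{2/3}.$$

*Proof.* Theorems 2 and 3 give $p\le\hat p\le e^{-0.76\,G}$. Supplement A proves that
$$\log\{1/p(t)\}\le1.14\,G(t)+C_0 \tag{9}$$
for an absolute constant $C_0$. Since $0.76/1.14=2/3$, the claim follows. ∎

Near the mean, the recursion loses much less than these worst-case constants suggest.

**Proposition 2.** *For two-sided inputs with $d_i=2$, $c=w$ and any $\Sigma$, we have $\hat K_c(\theta)=\theta\,\mathrm ET+\hat V\theta^2/2+o(\theta^2)$, where*
$$\mathrm{Var}\,T\le\hat V\le1.024\,\mathrm{Var}\,T.$$

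*Proof.* The lower bound is Theorem 1. Let $\Gamma(s)$ be the covariance of two summands $g(Z_i),g(Z_j)$ at correlation $s$. It is a power series in $s^2$ with nonnegative coefficients that sum to 4. The first coefficient is $3.9068$ to four decimals (Zhang and Wu, 2020). So $3.9067s^2\le\Gamma(s)\le4s^2$.

Put $a_{ik}=\sum_{j\le k}\eta_{ij}^2$. Expanding (2) to second order gives
$$\hat V=\sum_iw_i^2\sum_{k:\,\ell_{ik}>0}\frac{\Gamma(a_{ik})-\Gamma(a_{i,k-1})}{\ell_{ik}} .$$
Since $1/\ell_{ik}$ is nonincreasing in $k$, summation by parts shows that replacing $\Gamma(s)$ by $4s^2$ can only increase this sum. Using $\sum_i\ell_{ik}=k$, we obtain
$$\hat V\le4\sum_{j,k}\min(j,k)(\beta_j-\beta_{j+1})(\beta_k-\beta_{k+1})=4\sum_j\beta_j^2=4\sum_{i,j}w_iw_j\sigma_{ij}^2 .$$
The last expression is at most $(4/3.9067)\,\mathrm{Var}\,T$. ∎

## 5 One-sided inputs with nonnegative correlations

For one-sided inputs, Zhang and Wu's moment-ratio method requires simulated moments, and their quadratic approximation does not apply. Under nonnegative correlation this case can be solved to any precision. We count arithmetic operations and evaluations of $g_i$ and $g_i'$.

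**Theorem 5.** *Suppose the inputs are one-sided, $d_i\ge1$, and $\sigma_{ij}\ge0$ for all $i,j$. For $0<\varepsilon<1$, a randomized algorithm returns $\tilde p$ with $|\tilde p/p(t)-1|\le\varepsilon$ with probability at least $3/4$. Its cost is polynomial in $\sum_id_i$, $1/\varepsilon$ and $\log\{1/p(t)\}$.*

The reason is that all the exponential tilts needed to reach $t$ are log-concave. This rests on the following lemma, proved in Supplement B.

**Lemma 1.** *For $d\ge1$, the function $g=F_d^{-1}\circ\Phi$ satisfies $0\le g''\le2$, $\ g'^2\le4g$, $\ g(z)\ge z_+^2$ and $g'(z)\ge2z$.*

*Proof of Theorem 5.* Assume $t>0$. Rescale $w$ and $t$ so that $A=\sum_iw_iv_iv_i'$ has operator norm 1. Then $w_i\le1$. Also $|\nabla T|^2\le\sum_iw_ig_i'^2\le4T$, so $\sqrt T$ is 1-Lipschitz in $X$. Gaussian concentration gives
$$t\le2\sum_id_i+4\log(1/p).$$
A cost polynomial in $n$, $t$ and $1/\varepsilon$ therefore suffices.

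Let $\pi_\theta$ be the law of $X$ tilted by $e^{\theta T}$. Put $\mu=1/\{10(1+t)\}$ and $\theta_1=(1-\mu)/2$. For $0\le\theta\le\theta_1$, Lemma 1 shows that the negative log-density of $\pi_\theta$ has Hessian between $\mu I_r$ and $I_r$. Define
$$m(\theta)=\mathrm E_{\pi_\theta}\big[e^{-\theta(T-t)}\mathbf 1\{T\ge t\}\big]=p(t)\,e^{\theta t-K(\theta)}. \tag{10}$$
We claim that $m(\theta_0)\ge c_0/(1+t)$ for some $\theta_0\in[0,\theta_1]$, where $c_0>0$ is absolute. If $p\ge1/3$, take $\theta_0=0$. Suppose now that $p<1/3$.

By the Perron–Frobenius theorem applied to $(\sqrt{w_iw_j}\,\sigma_{ij})$, there is a unit vector $e$ with $Ae=e$ and $\langle v_i,e\rangle\ge0$ for all $i$. Put $Y=\langle e,X\rangle=\sum_iw_i\langle v_i,e\rangle Z_i$. Lemma 1 and Cauchy–Schwarz give
$$\partial_eT\ge2Y,\qquad Y\le\sqrt T .$$
Under $\pi_{\theta_1}$, condition on the component of $X$ orthogonal to $e$. The first inequality shows that the density of $Y$ has an increasing ratio to the $N(0,1/\mu)$ density. Hence
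$$\pi_{\theta_1}(T\ge t)\ge\bar\Phi(\sqrt{\mu t})>1/3 .$$
By continuity, $\pi_{\theta_0}(T\ge t)=1/3$ for some $\theta_0\in(0,\theta_1)$.

Let $E=\{T<t\}$ and $\delta=\sqrt{t+1}-\sqrt t$. The $\delta$-neighborhood $E^\delta$ lies in $\{T\le t+1\}$. The isoperimetric inequality of Bakry and Ledoux (1996) states that
$$\pi_{\theta_0}(E^\delta)\ge\Phi\big(\Phi^{-1}(\pi_{\theta_0}(E))+\sqrt\mu\,\delta\big).$$
Here $\pi_{\theta_0}(E)=2/3$, and $\sqrt\mu\,\delta$ is of order $1/(1+t)$. So $\pi_{\theta_0}(t\le T\le t+1)$ is at least a constant times $1/(1+t)$, which proves the claim.

For densities with the above Hessian bounds, sampling to total variation error $\varepsilon$ and estimating the normalizing constant to relative error $\varepsilon$ both have cost polynomial in $r$, $1/\mu$ and $1/\varepsilon$ (Lovász and Vempala, 2006; Ge, Lee and Lu, 2020). Failure probabilities are reduced by taking medians.

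Estimate $K(\theta)$ to additive error $\varepsilon/10$ at all multiples of $1/(1+t)$ in $[0,\theta_1]$. Select the point that maximizes the estimate of $\theta t-K(\theta)$. Since $K$ is increasing, the last grid point at or before $\theta_0$ has $m(\theta)\ge e^{-1}m(\theta_0)$. So $m$ is at least a constant times $1/(1+t)$ at the selected point.

There $m$ is the mean of a variable in $[0,1]$. Hence $O((1+t)/\varepsilon^2)$ samples estimate it to relative error $\varepsilon/10$. Now solve (10) for $p(t)$. ∎

## 6 Discussion

The method of Section 3 keeps the idea of a tractable surrogate for the joint law of the summands. It chooses the surrogate by an inequality instead of by matching covariances, so the error has a known direction.

Several limitations remain.

- Theorems 3 and 4 control the exponent, not the relative error. The constant $C$ produced by the proof is large.
- Proposition 1 shows optimality over $\mathcal G$ only. We do not claim that $0.76$ or $2/3$ is sharp for Fisher's transformation.
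- For two-sided inputs with $d_i\notin[1,2]$, and for one-sided inputs with negative correlations or $d_i<1$, we prove validity but no general accuracy bound.
- All results assume that $\Sigma$ is known, and no numerical study is reported.

## 7 Conclusion

Under the Gaussian mean model, every GFisher test has an analytic *p*-value that controls the type I error for all correlation matrices and at all levels. For two-sided Fisher-type statistics, its exponent is accurate within a dimension-free factor. For one-sided inputs with nonnegative correlations, the exact *p*-value can be approximated to any relative error at a cost polynomial in its logarithm.

## Supplementary material

### A. Proof of (9)

The idea is to replace the large eigenvalues of the optimal $S$ by a deterministic shift, so that $T$ concentrates.

*Step 1: rounding.* Let $g$ be two-sided with $d\in\{1,2\}$. Let $\sigma\ge1$, and let $Y$ be a weighted sum of independent random signs with variance $1.12V$, independent of $\xi$. We show that
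$$\mathrm Eg(Y+\sigma\xi)\ge\bar g(\sigma^2+V). \tag{11}$$

Put $\Theta(u)=\mathrm Eg(\sqrt u+\sigma\xi)$. The variable $(\sqrt u+\sigma\xi)^2/\sigma^2$ is $\chi^2_{1+2N}$, where $N$ is Poisson with mean $u/(2\sigma^2)$. By (1), the concave function $g(\sqrt x)$ has slope at least 1. So $\Theta$ is concave with $\Theta'\ge1$. Also $\Theta'(0)=\bar g'(\sigma^2)\le\sqrt2$. Therefore
$$\Theta(u)=\Theta(0)+\Theta'(\infty)u+\int\min(u,b)\,M(db)$$
for a positive measure $M$ of mass at most $\sqrt2-1$.

Let $U=Y^2/\mathrm EY^2$, so that $\mathrm EU=1$ and $\mathrm EU^2\le3$. For $0\le y\le\frac12$ we have $\min(U,b)\ge2yU-y^2U^2/b$. Splitting according to $|\xi|\le1$, or according to $|\xi|\le3/2$, gives upper bounds for $\mathrm E\min(\xi^2,b)$:

| Range of $b$ | Lower bound on $\mathrm E\min(U,b)$ | Upper bound on $\mathrm E\min(\xi^2,b)$ |
|---|---|---|
| $(0,3/2]$ | $b/3$ | $0.2+b/3$ |
| $[3/2,3]$ | $1-3/(4b)$ | $0.48+0.14b$ |
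| $[3,\infty)$ | $1-3/(4b)$ | $1$ |

In each row the difference is at most $1/4$. In the middle row it is convex in $b$, so it suffices to check the endpoints. Consequently
$$\mathrm E\Theta(Y^2)\ge\bar g(\sigma^2+1.12V)-\tfrac14(\sqrt2-1)\,1.12V .$$
Since $\bar g'\ge1$ and $\frac14(\sqrt2-1)\,1.12<0.12$, this proves (11).

*Step 2: a change of measure.* Take $t'>\mathrm ET$. Let $S,\vartheta,B$ be as in Section 3.3 at $t'$, and put $R=G(t')$. The eigenvalues of $S$ are $\rho_j=1/(1-\beta_j)$, with orthonormal eigenvectors $e_j$. Also
$$R=\tfrac12\sum_j(\rho_j-1-\log\rho_j)\ge\tfrac14\sum_j\beta_j^2 .$$

Fix an absolute constant $\Lambda>1$ such that $1.12(\rho-1)\le1.13(\rho-1-\log\rho)$ for all $\rho>\Lambda$. Obtain $S_0$ from $S$ by replacing each eigenvalue above $\Lambda$ by 1. Put
$$y=\sum_{\rho_j>\Lambda}\pm\sqrt{1.12(\rho_j-1)}\;e_j .$$
Choose the signs at random, and apply (11) to each summand of $T$ with $\sigma_i^2=v_i'S_0v_i$ and $V=s_i-\sigma_i^2$. This shows that for some choice of signs, $Q=N(y,S_0)$ satisfies $\mathrm E_QT\ge t'$.

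Let $L$ be the log-likelihood ratio of $Q$ to $N(0,I_r)$. Then
$$\mathrm E_QL=D(S_0)+\tfrac12|y|^2\le1.13R,$$
$$\mathrm{Var}_QL=\tfrac12\|S_0-I_r\|_F^2+|y|^2\le(2\Lambda^2+3)R .$$

Next put $b_i=\vartheta w_i$ and $A=\sum_ib_iv_iv_i'$. Since $\gamma_i\ge1$, we have $A\preceq B/2$. So $\|A\|\le\frac12$ and $\|A\|_F^2\le R$. The Gaussian Poincaré inequality gives
$$\mathrm{Var}_Q(\vartheta T)\le\Lambda\,\mathrm E_Q\Big|\sum_ib_ig_i'(Z_i)v_i\Big|^2 .$$
We bound the mean and the fluctuation of this vector separately.

Since $0\le\Theta'\le\sqrt2$, we have $|\mathrm E_Qg_i'(Z_i)|\le2\sqrt2\,|\langle v_i,y\rangle|$. So the mean has squared norm at most $8\|A\|\,y'Ay\le2|y|^2\le5R$.

By (1), $g_i'(Z_i)$ has standard deviation at most $2\sigma_i+2\le4\sigma_i$. Mehler's expansion then gives $|\mathrm{Cov}_Q(g_i'(Z_i),g_j'(Z_j))|\le16|v_i'S_0v_j|$. By Cauchy–Schwarz, the fluctuation contributes at most
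$$16\sum_{i,j}b_ib_j|\sigma_{ij}|\,|v_i'S_0v_j|\le16\,\|A\|_F\,\|S_0^{1/2}AS_0^{1/2}\|_F\le16\Lambda R .$$

Thus both $L$ and $\vartheta T$ have variance at most $C_1R$ under $Q$, for an absolute constant $C_1$.

*Step 3: conclusion.* Put $\Delta=2\sqrt{C_1R}$. By Chebyshev's inequality, with $Q$-probability at least $1/2$ we have both $T\ge t'-\Delta/\vartheta$ and $L\le1.13R+\Delta$. Hence
$$p(t'-\Delta/\vartheta)\ge\tfrac12\,e^{-1.13R-\Delta}.$$

The function $G$ is convex and increases continuously from $0$ to $\infty$ on $[\mathrm ET,\infty)$. So we may choose $t'$ with $R-\Delta=G(t)$. Lagrange duality gives $G(t)\ge R+\vartheta(t-t')$, that is, $t\le t'-\Delta/\vartheta$. Therefore
$$\log\{1/p(t)\}\le1.13R+\Delta+\log2 .$$
Finally, $R=G(t)+\Delta$ and $\Delta\le\epsilon R+C_1/\epsilon$ for every $\epsilon>0$. A small fixed $\epsilon$ gives (9). ∎

### B. Proof of Lemma 1

Convexity was noted in Section 2. The map $\sqrt g$ is the monotone transport from $N(0,1)$ to the $\chi_d$ law. For $d\ge1$, that law has a log-concave density relative to $N(0,1)$. By Caffarelli's (2000) contraction theorem, $\sqrt g$ is 1-Lipschitz, that is, $g'^2\le4g$.

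Next we show that $\log g$ is concave. Consider the logarithm of the ratio of the density of $\log\chi^2_d$ to any normal density. It has a negative third derivative, is positive near $-\infty$, and is negative near $+\infty$. So the difference of the densities has sign pattern $(+,-)$ or $(+,-,+,-)$. Hence the difference of the distribution functions is negative on at most one interval. Equivalently, the set on which $\log g$ lies above any given increasing line is an interval. As $\log g$ is strictly increasing, it is concave.

Put $\psi=g'/2$, $y=g''/2$ and $q=\psi^2/g$. We have shown that $q\le1$ and $y\le2q$. Logarithmic differentiation of $F_d'(g)\,g'=\Phi'$ gives
$$y/\psi=\psi-z-(d-2)\psi/g .$$
Differentiating once more,
$$y'=\psi(y-1)+\frac{y^2+(d-2)\,q\,(2q-y)}{\psi}.$$
Where $y\ge1$, the numerator is at least $y^2-q(2q-y)=(y-q)(y+2q)\ge0$. So $y'\ge\psi(y-1)$ there. Since $\psi$ is positive and nondecreasing, $y>1$ at any point would force $y\to\infty$. This contradicts $y\le2$. Hence $g''\le2$.

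For $z\ge0$ we have $\mathbb P(\chi_d^2>z^2)\ge\mathbb P(\chi_1^2>z^2)\ge\bar\Phi(z)$, so $g(z)\ge z_+^2$. Finally, $g'(z)-2z$ is nonincreasing. If it were ever negative, $g(z)-z^2$ would tend to $-\infty$. Hence $g'(z)\ge2z$. ∎
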